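\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BD}{\mathcal{BD}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Maximal monotone realizations of arbitrary\\ linear relations in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all maximal monotone, possibly nonlinear, realizations of an
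arbitrary closed linear relation from a reflexive Banach space to its dual.
They correspond to the maximal monotone subsets of an explicit boundary data
space. Neither a block structure nor skew-symmetry is assumed. Reflexivity is
the exact hypothesis: the description fails in every non-reflexive Banach
space. For realizations of type (NI) it holds in all Banach spaces. We deduce a
resolvent formula in Hilbert spaces and find the precise range of non-monotone
boundary laws allowed in Kelvin--Voigt visco-elasticity.
\end{abstract}

{\footnotesize\noindent\textbf{Keywords and phrases:} maximal monotone
operators, nonlinear boundary conditions, dual pairs, boundary data spaces,
reflexivity

\noindent\textbf{Mathematics subject classification 2020:} 47H05, 47B44, 47A20,
46B10\par}

\tableofcontents

\section{Introduction}

The well-posedness of an evolutionary problem $\partial_t u+A(u)\ni f$ often
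rests on the maximal monotonicity of $A$. Typically $A$ arises from a linear
operator $L$ with maximal domain by imposing a boundary condition, which may be
nonlinear. For
\begin{equation}\label{eq:block}
L=\begin{pmatrix}0&D\\G&0\end{pmatrix},\qquad -G^*\subseteq D,
\end{equation}
on a Hilbert space, Trostorff \cite[Theorem 3.1]{T14} proved that the maximal
monotone restrictions of $L$ correspond to the maximal monotone relations on a
boundary data space. Picard and Trostorff \cite{PT} extended this to $L=-S^*$
for any skew-symmetric operator $S$ on a Hilbert space; see also \cite{T23}.

Our purpose is to remove the structural assumptions and to determine the Banach
spaces in which such a theorem holds. Let $S\subseteq L\subseteq X\times X^*$ be
arbitrary linear relations, with $L$ closed. We think of them as a minimal and a
maximal operator. A set $A\subseteq L$ is given by a boundary condition if
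$A+S=A$, and the choice $S=\{0\}$ covers all restrictions of $L$. For reflexive
$X$ we show that maximal monotone sets of this kind exist precisely when $S$ and
$L^*$ are monotone. Up to a translation, they then correspond one-to-one to the
maximal monotone subsets of a boundary data space (Theorem~\ref{thm:main}). The
boundary term of Green's formula is replaced by a saddle value, see
\eqref{eq:b}. We also show that this statement is false in \emph{every}
non-reflexive space (Theorem~\ref{thm:counter}), and that it becomes true in all
Banach spaces once both sides are required to be of type (NI)
(Theorem~\ref{thm:general}).

The linear problem in Hilbert spaces goes back to Phillips \cite{Ph59,Ph61}; see
also Crandall and Phillips \cite{CP}. After a Cayley transform it is the
completion problem for contractions solved in \cite{AG,DKW}. Fischbacher, Naboko
and Wood \cite{FNW} describe linear dissipative extensions of a dual pair by a
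quadratic form which, in their setting, is the restriction of our form to $L$.
Linear realizations of Friedrichs operators are treated in \cite{BES}. In
reflexive spaces, the case $S=L$ is the Brezis--Browder theorem \cite{BB}. On
the nonlinear side, Posilicano \cite{Po} constructs a class of maximal monotone
extensions of semibounded symmetric operators, and Ciosmak \cite{Ci} extends
Lipschitz and monotone maps under convex constraints. For Hilbert spaces and
$S=\{0\}$, our Corollary~\ref{cor:trace}(a) can also be deduced from \cite{Ci}.
To our knowledge, the earlier complete descriptions of nonlinear realizations by
boundary data \cite{T14,PT,T23} all require skew-symmetry and a Hilbert space.
Our proofs borrow the classical device of compensating dissipation by an
auxiliary Hilbert space (cf.\ \cite{CP}), Fitzpatrick's function \cite{Fi} in
Simons' setting of spaces with a symmetric form \cite{Si08,Si14}, and an
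iteration of the kind used by Marques Alves and Svaiter \cite{MS08}.

Section 2 contains the facts on monotone sets that we need and the construction
of the boundary data space. The characterization is proved in Section 3, and its
optimality in Section 4. In Section 5 we identify the boundary data space for
Hilbert spaces and obtain a resolvent formula. Section 6 treats block operator
matrices and a visco-elastic model.

All spaces are real; complex spaces are covered by taking real parts. Throughout,
$X\subseteq X^{**}$ is a Banach space and $\langle\cdot,\cdot\rangle$ is the
pairing of $X^{**}$ with $X^*$. Inner products are written
$\langle\cdot|\cdot\rangle$, and operators are identified with their graphs.

\section{The framework}

\subsection{Maximal monotone relations}

The notions and the two lemmas of this subsection are standard, cf.\
\cite{Si08,Si14}. We include the short proofs.

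\begin{defn}
A \emph{quadratic space} is a vector space $V$ with a symmetric bilinear form
$[\cdot,\cdot]$. We write $q(v)\coloneqq[v,v]$, and $U^\perp$ for the orthogonal
space of $U\subseteq V$ with respect to this form. A subspace is \emph{neutral}
if $q$ vanishes on it. A vector $v$ is \emph{related} to $A\subseteq V$ if
$q(v-a)\ge0$ for all $a\in A$. The set $A$ is \emph{monotone} if each of its
elements is related to it, and \emph{maximal monotone} if moreover it contains
every vector related to it. For $A\neq\emptyset$ we put
\[
g_A(v)\coloneqq-\inf_{a\in A}q(v-a)\in\R\cup\{\infty\}.
\]
\end{defn}

Maximal monotone sets are non-empty, and by Zorn's lemma every monotone set is
contained in one.

\begin{lem}\label{lem:gap}
\begin{enumerate}[(a)]
\item If $A$ is maximal monotone, then $g_A\ge0$, with equality exactly on $A$.
\item If $g_A\ge0$ on $V$, then $q(v-w)\ge-2g_A(v)-2g_A(w)$ for all $v,w\in V$.
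\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $g_A(v)\le0$ if and only if $v$ is related to $A$, and $g_A=0$ on
$A$.

(b) With $m\coloneqq\frac12(v+w)$ and $a\in A$,
\[
q(v-w)=2q(v-a)+2q(w-a)-4q(m-a)\ge-2g_A(v)-2g_A(w)-4q(m-a).
\]
Take the supremum over $a$ and use $g_A(m)\ge0$.
\end{proof}

\begin{lem}\label{lem:reduction}
Let $Z\subseteq V$ be a neutral subspace, $M\coloneqq Z^\perp$ and
$R\coloneqq M^\perp$. Then $Z\subseteq R\subseteq M$, so that $M/R$ is a
quadratic space. If $h\subseteq M/R$ is maximal monotone, then its pre-image
$B\subseteq M$ is maximal monotone in $V$.
\end{lem}

\begin{proof}
By polarization $Z\subseteq M$, hence $R\subseteq M$. Clearly $Z\subseteq R$ and
$B$ is monotone. Let $v$ be related to $B$, and let $a\in B$, $z\in Z$. Then
$0\le q(v-a-tz)=q(v-a)-2t[v,z]$ for all $t\in\R$. Thus $v\in M$. Its class is
related to $h$, so $v\in B$.
\end{proof}

The basic example is $E\coloneqq X\times X^*$, a subspace of
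$E'\coloneqq X^{**}\times X^*$, with
\[
[(x,x^*),(y,y^*)]\coloneqq\langle x,y^*\rangle+\langle y,x^*\rangle,\qquad
\|(x,x^*)\|^2\coloneqq|x|^2+|x^*|^2 .
\]
In $E$, maximal monotonicity has its usual meaning. A maximal monotone
$A\subseteq E$ is \emph{of type (NI)} if $g_A\ge0$ on all of $E'$. This is
automatic if $X$ is reflexive. In general it is equivalent to Gossez's type (D)
\cite{MS10} and to an approximate form of Minty's range condition \cite{Si14};
we shall not use these equivalences.

\subsection{Boundary data spaces}

Let $S\subseteq L\subseteq E$ be linear subspaces with $L=L^{\perp\perp}$. The
last condition says that $L$ is weak$\times$weak$^*$ closed; for reflexive $X$
it just says that $L$ is closed. We put $N\coloneqq L^\perp$. The adjoint
relation is $L^*\coloneqq\{(x,x^*)\in E\mid(x,-x^*)\in N\}$, and $S^*$ is
defined in the same way.

\begin{defn}
A \emph{realization} of $(S,L)$ is a non-empty set $A\subseteq L$ such that
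$a+s\in A$ for all $a\in A$ and $s\in S$. The pair $(S,L)$ is \emph{admissible}
if $S$ and $L^*$ are monotone, that is, if $q\ge0$ on $S$ and $q\le0$ on $N$.
\end{defn}

\begin{example}
Let $P$ be any linear $m\times m$ system of differential expressions with smooth
coefficients on an open set $\Omega\subseteq\R^d$, and let $X=L_p(\Omega)^m$
with $1<p<\infty$. Let $L$ consist of all $(u,f)\in X\times X^*$ with $Pu=f$ in
the sense of distributions, and let $S$ be the closure of $P$ on test functions.
Then $L^*$ is the closure of the formal adjoint of $P$ on test functions. Hence
$(S,L)$ is admissible if and only if $\int_\Omega\varphi\cdot P\varphi\ge0$ for
all test functions $\varphi$. There is no condition on the order or type of $P$,
or on $\partial\Omega$.
\end{example}

Let $(S,L)$ be admissible. For $z\in E'$ we set
\[
\sigma(z)\coloneqq\sup_{s\in S}\bigl(2[z,s]-q(s)\bigr),\qquad
\nu(z)\coloneqq\sup_{n\in N}\bigl(2[z,n]+q(n)\bigr).
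\]
Both are non-negative, and $\nu=0$ on $L$. Let $\E'$ be the set on which both
are finite, and $\E\coloneqq\E'\cap E$. Since $S$ and $N$ are orthogonal,
\begin{equation}\label{eq:b}
b(z)\coloneqq\inf_{s\in S}\,\sup_{n\in N}\,q(z+s+n)=q(z)-\sigma(z)+\nu(z)
\qquad(z\in\E').
\end{equation}

We realize $b$ as the form of a larger space. Let $H_S$ and $H_N$ be the Hilbert
spaces obtained from $(S,[\cdot,\cdot])$ and $(N,-[\cdot,\cdot])$ by factoring
out null vectors and completing. The canonical maps $j_S$ and $j_N$ have dense
range. On $F'\coloneqq E'\times H_S\times H_N$ and on its subspace
$F\coloneqq E\times H_S\times H_N$ we use the form and the norm given by
\[
q(z,\xi,\eta)\coloneqq q(z)-|\xi|^2+|\eta|^2,\qquad
\|(z,\xi,\eta)\|^2\coloneqq\|z\|^2+|\xi|^2+|\eta|^2.
\]
Then $|[v,w]|\le\|v\|\|w\|$ on $F'$, and $w\mapsto[w,\cdot]$ identifies $F'$
isometrically with the dual of $F$. The subspace
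\[
Z\coloneqq\{(s+n,j_Ss,j_Nn)\mid s\in S,\ n\in N\}\subseteq F
\]
is neutral. Let $M$ and $M'$ be its orthogonal spaces in $F$ and $F'$, and let
$R$ be the orthogonal space of $M$ in $F$.

\begin{lem}\label{lem:lift}
The projection onto the first component maps $M'$ bijectively onto $\E'$, and
$M$ onto $\E$. Its inverse $z\mapsto\hat z=(z,\xi(z),\eta(z))$ satisfies
\[
\sigma(z)=|\xi(z)|^2,\qquad\nu(z)=|\eta(z)|^2,\qquad b(z)=q(\hat z).
\]
An element $z\in\E$ lies in $L$ if and only if $\eta(z)=0$.
\end{lem}

\begin{proof}
A triple $(z,\xi,\eta)$ lies in $M'$ if and only if
\[
[z,s]=\langle\xi|j_Ss\rangle\quad(s\in S),\qquad
[z,n]=-\langle\eta|j_Nn\rangle\quad(n\in N).
\]
By density, these equations determine $\xi$ and $\eta$ and give
$\sigma(z)=|\xi|^2$ and $\nu(z)=|\eta|^2$. Conversely, let $z\in\E'$. Replacing
$s$ by $ts$ in the definition of $\sigma$ yields
$[z,s]^2\le\sigma(z)|j_Ss|^2$, so $\xi$ exists by the Riesz representation
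theorem. The same argument gives $\eta$. The last claim holds because
$L=N^\perp$.
\end{proof}

\begin{defn}
The \emph{boundary data space} of $(S,L)$ is the quadratic Banach space
$\BD\coloneqq M/R$, and $\pi\colon\E\to\BD$ is given by
$\pi z\coloneqq\hat z+R$. For $h\subseteq\BD$ we put
\[
A_h\coloneqq\{z\in L\cap\E\mid\pi z\in h\},\qquad
B_h\coloneqq\{\hat z\mid z\in\E,\ \pi z\in h\}.
\]
A maximal monotone $h$ is \emph{of type (NI)} if
$\inf\{b(w-z)\mid\pi z\in h\}\le0$ for all $w\in\E'$.
\end{defn}

In other words, $\BD$ is the space $\E$ with the form $b$, modulo the radical of
$b$. The map $\pi$ is onto and vanishes on $S+N$. If $S\subseteq N$, in
particular if $S=\{0\}$, then $L\subseteq\E$ and $b=q$ on $L$.

\begin{rem}
If $X$ is reflexive, then so is $\BD$, and its form identifies it isometrically
with its dual, because $(M/R)^*=R^\perp/M^\perp=M/R$.
\end{rem}

\section{A characterization of maximal monotone realizations}

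Let $S\subseteq L$ be as in Subsection 2.2. The following is our main result.

\begin{thm}\label{thm:main}
Let $X$ be reflexive. Then $(S,L)$ has a maximal monotone realization if and
only if it is admissible. In this case, a set $A\subseteq X\times X^*$ is a
maximal monotone realization if and only if
\[
A=z_0+A_h
\]
for some $z_0\in L$ and some maximal monotone $h\subseteq\BD$. Every element of
$A$ can serve as $z_0$, and so can $z_0=0$ if $A\cap\E\ne\emptyset$. The set $h$
is uniquely determined by $A$ and $z_0$.
\end{thm}

For $S=\{0\}$ no translation is needed, and $h\mapsto A_h$ is a bijection onto
the set of \emph{all} maximal monotone restrictions of $L$. We shall derive
Theorem~\ref{thm:main} from a statement about arbitrary Banach spaces.

\begin{thm}\label{thm:general}
Let $X$ be any Banach space and let $(S,L)$ be admissible.
\begin{enumerate}[(a)]
\item Every maximal monotone realization that meets $\E$ equals $A_h$ for
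exactly one maximal monotone $h\subseteq\BD$.
\item Let $h\subseteq\BD$ be maximal monotone. Then $A_h$ is a maximal monotone
realization of type (NI) if and only if $h$ is of type (NI).
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:necessary}
If $(S,L)$ has a maximal monotone realization $A$, then it is admissible.
\end{lem}

\begin{proof}
Fix $a\in A$. For $s\in S$ we have $a+s\in A$, so $q(s)\ge0$. Suppose that
$n\in N$ and $q(n)>0$. Then $q(a+n-a')=q(a-a')+q(n)\ge0$ for all $a'\in A$.
Hence $a+n\in A$. Thus $n\in L\cap L^\perp$ and $q(n)=0$, a contradiction.
\end{proof}

From now on $(S,L)$ is admissible.

\begin{lem}\label{lem:monotone}
If $h\subseteq\BD$ is monotone, then $A_h$ is monotone and invariant under
addition of elements of $S$. If $A$ is a monotone realization that meets $\E$,
then $A\subseteq\E$ and $\pi[A]$ is monotone.
\end{lem}

\begin{proof}
The first claim holds because $q\ge b$ on $L\cap\E$ and $\pi$ vanishes on $S$.
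For $a,a'\in A$ and $s\in S$ we have $q(a-a'-s)\ge0$. Hence
$\sigma(a-a')\le q(a-a')$, which means that $a-a'\in\E$ and $b(a-a')\ge0$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $A\subseteq L\cap\E$ be maximal monotone in $E$. Then
$\inf_{a\in A}b(w-a)\le0$ for all $w\in\E$. If $A$ is of type (NI), this holds
for all $w\in\E'$.
\end{lem}

\begin{proof}
For $a\in A$ and $n\in N$, Lemma~\ref{lem:lift} gives
\[
b(w-a)=b(w+n-a)\le q(w+n-a)+|\eta(w)+j_Nn|^2 .
\]
In both cases $g_A(w+n)\ge0$, and so $\inf_a b(w-a)\le|\eta(w)+j_Nn|^2$. The
right-hand side can be made arbitrarily small, as $j_N$ has dense range.
\end{proof}

The next proposition leads from $F$ back to $E$. On $E'$ and on $F'$ we use the
non-negative function $r\coloneqq q+\|\cdot\|^2$. Note that
$r(z,\xi,\eta)=r(z)+2|\eta|^2$.

\begin{prop}\label{prop:slice}
Let $B\subseteq F$ be maximal monotone and assume that
\begin{equation}\label{eq:star}
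\inf_{c\in F}\bigl(g_B(c)+q(c-w)\bigr)\le0\qquad(w\in F').
\end{equation}
Then $A\coloneqq\{z\in E\mid(z,\xi,0)\in B\text{ for some }\xi\in H_S\}$ is
maximal monotone of type (NI).
\end{prop}

\begin{proof}
Write $g\coloneqq g_B$. By Lemma~\ref{lem:gap}, this function is non-negative
and has zero set $B$. It is lower semicontinuous, being a supremum of continuous
functions.

\emph{Step 1: $\inf_{c\in F}\bigl(g(c)+r(c-y)\bigr)=0$ for each $y\in F$.}
Suppose that the infimum is at least $\delta>0$. The function
\[
\phi(c)\coloneqq g(c)+q(c-y)=\sup_{a\in B}\bigl(2[c-y,a-y]-q(a-y)\bigr)
\]
is proper and convex, and it dominates the continuous concave function
$\delta-\|c-y\|^2$. By the Hahn--Banach theorem there are $w\in F'$ and
$\kappa\in\R$ with
\[
\phi(c)\ge2[w,c-y]+\kappa\ge\delta-\|c-y\|^2\qquad(c\in F).
\]
The second inequality gives $\kappa\ge\delta+\|w\|^2$. Hence
\[
g(c)+q(c-y-w)=\phi(c)-2[w,c-y]+q(w)\ge\delta+r(w)\ge\delta
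\]
for all $c\in F$, contrary to \eqref{eq:star}.

\emph{Step 2: $\inf_{a\in A}r(a-z_0)=0$ for each $z_0\in E$.}
Let $0<\eps\le1$ and $\eps_k\coloneqq2^{-k}\eps$. Applying Step 1 to
$y=(z_{k-1},0,0)$, we choose $c_k=(z_k,\xi_k,\eta_k)$ recursively such that
\[
g(c_k)+r(z_k-z_{k-1})+2|\eta_k|^2\le\eps_k^2\qquad(k\ge1).
\]
For $k\ge1$, Lemma~\ref{lem:gap}(b) yields
\begin{align*}
\|z_{k+1}-z_k\|^2+|\xi_{k+1}-\xi_k|^2
&=r(z_{k+1}-z_k)-q(c_{k+1}-c_k)+|\eta_{k+1}-\eta_k|^2\\
&\le r(z_{k+1}-z_k)+2g(c_{k+1})+2g(c_k)+2|\eta_{k+1}|^2+2|\eta_k|^2\\
&\le4\eps_k^2 .
\end{align*}
So $c_k$ converges to a point $(a,\xi,0)$ at which $g$ vanishes. Thus $a\in A$,
$\|a-z_1\|\le2\eps$ and $r(z_1-z_0)\le\eps^2$. Since $r$ is Lipschitz continuous
on bounded sets, it remains to bound $z_1$ independently of $\eps$. Fix
$c_*\in B$ and put $y\coloneqq(z_0,0,0)$, $t\coloneqq\|c_1-y\|$ and
$d\coloneqq\|c_*-y\|$. By Lemma~\ref{lem:gap}(b) we have $q(c_1-c_*)\ge-2$, and
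so
\[
t^2\le1-q(c_1-y)=1-q(c_1-c_*)-2[c_1-y,c_*-y]+q(c_*-y)\le3+2td+d^2 .
\]
This is the required bound.

\emph{Step 3: conclusion.} For $(a,\xi,0),(a',\xi',0)\in B$ we have
$|\xi-\xi'|^2\le q(a-a')\le\|a-a'\|^2$. Therefore $A$ is monotone, and it is
closed because $B$ is. If $z\in E$ is related to $A$, then $\|z-a\|^2\le r(z-a)$
for all $a\in A$, so $z\in A$ by Step 2. Finally, let $w=(x^{**},x^*)\in E'$.
For $z\in E$ and $a\in A$,
\[
q(w-a)=q(w-z)+2[w-z,z-a]+q(z-a)\le r(w-z)+r(z-a).
\]
Choosing $z=(0,x^*-y^*)$ and using Step 2, we obtain
\[
\inf_{a\in A}q(w-a)\le\inf_{y^*\in X^*}
\bigl(|x^{**}|^2+|y^*|^2+2\langle x^{**},y^*\rangle\bigr)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) Let $A$ be such a realization. By Lemmas~\ref{lem:monotone} and
\ref{lem:transfer}, the set $\pi[A]$ is monotone and $g_{\pi[A]}\ge0$ on $\BD$.
By Lemma~\ref{lem:gap}(b), the set $h$ of all vectors related to $\pi[A]$ is
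monotone. It contains every monotone extension of $\pi[A]$, so it is the only
maximal monotone one. The set $A_h$ is monotone and contains $A$, hence $A=A_h$.
If also $A=A_{h'}$ with $h'$ maximal monotone, then $h'\supseteq\pi[A]$ and so
$h'=h$.

(b) Necessity follows from Lemma~\ref{lem:transfer}. Conversely, let $h$ be of
type (NI). By Lemma~\ref{lem:reduction}, $B_h$ is maximal monotone in $F$. We
claim that
\begin{equation}\label{eq:NIB}
\inf_{c\in B_h}q(c-w)\le0\qquad(w\in F').
\end{equation}
For $w\in M'$ this is the hypothesis. For $w\notin M'$ the infimum is $-\infty$,
because $B_h+Z=B_h$ and $q(c+z-w)=q(c-w)-2[z,w]$ for $c\in B_h$, $z\in Z$. Now
\eqref{eq:NIB} implies \eqref{eq:star}, and by Lemma~\ref{lem:lift} the set $A$
of Proposition~\ref{prop:slice} is $A_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Admissibility is necessary by Lemma~\ref{lem:necessary}. Assume that it holds.
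Since $\E'=\E$, every maximal monotone $h\subseteq\BD$ is of type (NI) by
Lemma~\ref{lem:gap}(a), and such sets $h$ exist by Zorn's lemma. Translations by
elements of $L$ preserve the class of maximal monotone realizations, and $A-z_0$
contains $0\in\E$ whenever $z_0\in A$. So all assertions follow from
Theorem~\ref{thm:general}.
\end{proof}

In applications one often has a trace map at hand. Part (b) of the next result
allows one to use it directly.

\begin{cor}\label{cor:trace}
Let $X$ be reflexive and $(S,L)$ admissible.
\begin{enumerate}[(a)]
\item Every monotone realization is contained in a maximal monotone realization.
\item Let $\gamma$ be a linear map from $L$ onto a quadratic space $V$ that
vanishes on $S$ and satisfies $q(\gamma z)=\inf_{s\in S}q(z+s)$ for $z\in L$.
Then $\beta\mapsto\gamma^{-1}[\beta]$ is a bijection from the maximal monotone
subsets of $V$ onto the maximal monotone realizations.
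\item For maximal monotone $h\subseteq\BD$, the realization $A_h$ is linear if
and only if $h$ is. In particular, there is a linear maximal monotone relation
between $S$ and $L$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) After a translation, the realization $A$ contains $0$. Extend the monotone
set $\pi[A]$ to a maximal monotone $h$. Then $A\subseteq A_h$.

(b) A realization $A$ is monotone if and only if $\gamma[A]$ is. If $A$ is
maximal monotone and $\beta\supseteq\gamma[A]$ is maximal monotone, then
$A=\gamma^{-1}[\beta]$. Conversely, let $\beta$ be maximal monotone. By (a),
$\gamma^{-1}[\beta]$ lies in a maximal monotone realization $A$. As $\gamma$ is
onto, $\gamma[A]\supseteq\beta$. Hence $\gamma[A]=\beta$ and
$A=\gamma^{-1}[\beta]$.

(c) If $v$ is related to a monotone subspace $U$, then $U+\R v$ is monotone. By
Zorn's lemma, every monotone subspace therefore has a linear maximal monotone
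extension. If $A_h$ is linear, apply this to $\pi[A_h]$, whose only maximal
monotone extension is $h$. The converse is clear, and the last claim follows by
extending $U=\{0\}$.
\end{proof}

In \cite{T14,PT}, every maximal monotone restriction is automatically given by a
boundary condition. This feature is peculiar to skew-symmetric $S$.

\begin{cor}
Let $X$ be reflexive, $(S,L)$ admissible and $L$ not monotone. Then every
maximal monotone relation contained in $L$ is a realization of $(S,L)$ if and
only if $S\subseteq L^\perp$.
\end{cor}

\begin{proof}
If $S\subseteq L^\perp$ and $A\subseteq L$ is monotone, then so is $A+S$. This
proves sufficiency. For necessity, let $z\in L$ and $s\in S$. If $q(z)\ge0$,
then Corollary~\ref{cor:trace}(a) for the pair $(\{0\},L)$ places $\{0,z\}$ in a
maximal monotone relation contained in $L$, and hence $q(z+s)\ge0$.
Consequently, $q(z)<0$ implies $q(z+ts)<0$ for all $t\in\R$. As $q(s)\ge0$, this
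forces $[z,s]=0$. The set $\{z\in L\mid q(z)<0\}$ is non-empty and open in $L$,
so it spans $L$.
\end{proof}

\section{Non-reflexive spaces}

We now show that Theorem~\ref{thm:main} and Corollary~\ref{cor:trace}(a) each
characterize reflexivity.

\begin{thm}\label{thm:counter}
Let $X$ be non-reflexive. Then there is a linear relation
$L=L^{\perp\perp}\subseteq X\times X^*$ such that
\begin{enumerate}[(a)]
\item $L$ contains a linear maximal monotone relation of type (NI), so that
$(\{0\},L)$ is admissible;
\item $L$ contains a monotone set that has no maximal monotone extension
contained in $L$.
\end{enumerate}
Consequently, for $S=\{0\}$ there is a maximal monotone $h\subseteq\BD$ such that
$A_h$ is not maximal monotone. If $X$ is separable, $L$ can be chosen to be a
densely defined operator.
\end{thm}

\begin{proof}
\emph{Step 1: the relation $L$.} We start from James' construction \cite{Ja}.
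Fix $\omega\in X^{**}$ with $\operatorname{dist}(\omega,X)>1$, put
$\varrho\coloneqq|\omega|+1$, and fix a sequence $(e_n)$ in $X$, dense if $X$ is
separable. On the annihilator of a finite-dimensional subspace of $X$, the norm
of $\omega$ equals its distance to that subspace, and so it exceeds $1$. Using
this and Helly's lemma, we choose recursively
\begin{itemize}
\item $f_n\in X^*$ with $|f_n|\le1$ and $\langle\omega,f_n\rangle=1$, vanishing
on $x_1,\dots,x_{n-1},e_1,\dots,e_n$;
\item $x_n\in X$ with $|x_n|\le\varrho$ and $\langle x_n,f_m\rangle=1$ for
$m\le n$.
\end{itemize}
Let $Y_0$ be the space of all $x\in X$ with $\langle x,f_n\rangle=0$ for large
$n$, and let $Y$ be its closure. Then $x_n\in Y$ and $f_n\to0$ pointwise on $Y$.
If $X$ is separable, then $Y=X$. For $n\ge1$ put
\begin{align*}
v_n&\coloneqq2^{-n}(x_{4n}-x_{4n-1}),& y_n&\coloneqq x_{4n+2},\\
v_n^*&\coloneqq2^{n}(f_{4n}-f_{4n+1}),& y_n^*&\coloneqq f_{4n+2}+f_{4n+3}.
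\end{align*}
Then
\[
\langle v_n,v_m^*\rangle=\delta_{mn},\qquad
\langle v_n,y_m^*\rangle=\langle y_n,v_m^*\rangle=0,\qquad
\langle y_n,y_m^*\rangle=
\begin{cases}0,&n<m,\\1,&n=m,\\2,&n>m.\end{cases}
\]
We define
\[
L\coloneqq\{(x,x^*)\in Y\times X^*\mid
\langle v_n,x^*\rangle=\langle x,v_n^*\rangle\text{ for all }n\}.
\]
This is the orthogonal space of the pairs $(v_n,-v_n^*)$ and the pairs $(0,x^*)$
with $x^*|_Y=0$. Hence $L=L^{\perp\perp}$.

\emph{Step 2: proof of (a).} Let
$Tx^*\coloneqq\sum_n\langle v_n,x^*\rangle v_n$. The linear relation
$\{(Tx^*,x^*)\mid x^*\in X^*\}$ is monotone and contained in $L$. If
$(x^{**},x^*)\in E'$ is related to it, then testing at $x^*+ty^*$ gives
\[
-t\langle x^{**}-Tx^*,y^*\rangle+t^2\langle Ty^*,y^*\rangle\ge0
\qquad(t\in\R,\ y^*\in X^*),
\]
so $x^{**}=Tx^*$. The relation is thus maximal monotone even in $E'$. It is of
type (NI) by Lemma~\ref{lem:gap}(a), and Lemma~\ref{lem:necessary} gives
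admissibility.

\emph{Step 3: proof of (b).} Put
\[
u_k\coloneqq v_1+\dots+v_k-kv_{k+1},\qquad
u_k^*\coloneqq v_1^*+\dots+v_k^*-kv_{k+1}^* .
\]
Then $\langle u_l,u_k^*\rangle=k(k+1)\delta_{kl}$ and
$u_k\to u\coloneqq\sum_nv_n$. Let $n\mapsto k(n)$ be a sequence of positive
integers in which every positive integer occurs infinitely often, and set
\[
a_n=(p_n,p_n^*)\coloneqq
\bigl(u_k+k^{-1}y_n,\;u_k^*-k^2(k+1)y_n^*\bigr),\qquad k=k(n).
\]
These pairs lie in $L$. With $k=k(m)$ and $l=k(n)$ we have
\[
\langle p_n,p_m^*\rangle
=k(k+1)\Bigl(\delta_{kl}-\frac kl\langle y_n,y_m^*\rangle\Bigr).
\]
Hence $q(a_n)=0$, and for $m<n$,
\[
q(a_m-a_n)=-2[a_m,a_n]=4k(k+1)\Bigl(\frac kl-\delta_{kl}\Bigr)\ge0 .
\]
So $\{a_n\mid n\ge1\}$ is monotone. Let $A\subseteq L$ be any monotone extension
and $z=(x,x^*)\in A$. Since $z\in L$, we have
$\langle x,u_k^*\rangle=\langle u_k,x^*\rangle$. Thus $q(z-a_n)\ge0$ reads
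\[
\langle x,x^*\rangle\ge2\langle u_k,x^*\rangle+k^{-1}\langle y_n,x^*\rangle
-k^2(k+1)\langle x,y_n^*\rangle,\qquad k=k(n).
\]
Fix $k$ and let $n\to\infty$ subject to $k(n)=k$. As $x\in Y$, we get
$\langle x,x^*\rangle\ge2\langle u_k,x^*\rangle-\varrho|x^*|/k$. Letting
$k\to\infty$ gives $\langle x-2u,x^*\rangle\ge0$. Therefore $(2u,0)$ is related
to $A$. But $(2u,0)\notin L$, because $\langle2u,v_1^*\rangle=2$. So $A$ is not
maximal monotone, which proves (b).

For $S=\{0\}$ we have $b=q$ on $L$, so the points $\pi a_n$ lie in a maximal
monotone $h\subseteq\BD$. Then $A_h$ contains all $a_n$ and is not maximal
monotone.

\emph{Step 4: the separable case.} Let $U\coloneqq\bigcap_n\ker v_n^*$. The
space $U+\operatorname{span}\{v_n\mid n\ge1\}$ contains $Y_0$ and is therefore
dense in $X$. Choose a dense sequence $(d_n)$ in the unit ball of $U$ in which
every term occurs infinitely often, and define $K\colon X^*\to X$ by
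\[
Kx^*\coloneqq\sum_n\bigl(\langle v_n,x^*\rangle d_n
-\langle d_n,x^*\rangle v_n\bigr).
\]
Since $\langle Kx^*,x^*\rangle=0$, the linear bijection
$\Sigma(x,x^*)\coloneqq(x+Kx^*,x^*)$ of $E'$ preserves the form, and it maps $E$
onto $E$. So $\Sigma[L]$ has all the properties established for $L$. Its domain
is dense, because it contains $U$ and the vectors $v_n+Kv_n^*=v_n+d_n$. If
$(0,x^*)\in\Sigma[L]$, then $(-Kx^*,x^*)\in L$, that is,
$\langle v_n,x^*\rangle=\langle d_n,x^*\rangle$ for all $n$. Since $v_n\to0$ and
each $d_n$ is repeated infinitely often, $x^*$ vanishes on all $d_n$, and then
on all $v_n$. Hence $x^*=0$, and $\Sigma[L]$ is an operator.
\end{proof}

\begin{rem}
Another choice of boundary data space would not help. By (b), the end of Step 3
applies to every form-preserving linear map of $L$ into a quadratic space.
\end{rem}

For particular pairs the full characterization survives without reflexivity. We
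give two sufficient conditions and do not claim that they exhaust all such
pairs. The first carries the skew-symmetric case of \cite{T14,PT} over to every
Banach space.

\begin{prop}
Let $X$ be any Banach space and $(S,L)$ admissible. The conclusions of
Theorem~\ref{thm:main} hold in each of the following cases:
\begin{enumerate}[(a)]
\item $S$ and $N$ are neutral;
\item $\BD$ is reflexive, and at least one realization is maximal monotone of
type (NI).
\end{enumerate}
\end{prop}

\begin{proof}
Let $h\subseteq\BD$ be maximal monotone. By Theorem~\ref{thm:general}(a) it
suffices to show that $A_h$ is maximal monotone. By Lemma~\ref{lem:reduction},
$B\coloneqq B_h$ is maximal monotone in $F$. In case (a) we have $F=E$ and
$A_h=B$, and we are done.

In case (b), a translation and Theorem~\ref{thm:general} provide a maximal
monotone $h_0$ of type (NI). Let $n\in F'$ be orthogonal to $M$ and fix
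$c_0\in B_{h_0}$. Then $q(c-c_0-n)=q(c-c_0)+q(n)\ge q(n)$ for all
$c\in B_{h_0}$. So \eqref{eq:NIB} for $h_0$ gives $q(n)\le0$.

We verify \eqref{eq:star} for $B$. Let $w\in F'$ and $\delta\in\R$ satisfy
$g_B(c)+q(c-w)\ge\delta$ for all $c\in F$, that is,
\[
\phi(c)\coloneqq g_B(c)+q(c)=\sup_{a\in B}\bigl(2[a,c]-q(a)\bigr)
\ge2[w,c]-q(w)+\delta .
\]
Since $\phi$ is finite and constant on $a+R$ for $a\in B$, the vector $w$ is
orthogonal to $R$. So $[w,\cdot]$ defines a functional $\ell_w\in\BD^*$, and
likewise each $c\in M$ defines $\ell_c$. Define $\psi$ on $\BD^*$ by
$\psi(\ell_a)\coloneqq q(a)$ for $a\in B$ and $\psi\coloneqq\infty$ elsewhere.
The dual of $\BD^*$ is $\BD$, and $\psi^*(2c+R)=\phi(c)$ for $c\in M$. Hence
$\psi^*$ is proper and $\psi^{**}(\ell_w)\le q(w)-\delta$. By the
Fenchel--Moreau theorem there are points $(c_k,t_k)$ in the convex hull of
$\{(a,t)\mid a\in B,\ t\ge q(a)\}$ with $\ell_{c_k}\to\ell_w$ in norm and
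$t_k\to q(w)-\delta$. As $\phi$ is convex and equals $q$ on $B$, we have
$q(c_k)\le\phi(c_k)\le t_k$. By the Hahn--Banach theorem there are $w_k\to w$ in
$F'$ such that $w_k-c_k$ is orthogonal to $M$. Thus
\[
q(w_k)=q(c_k)+q(w_k-c_k)\le t_k,
\]
and in the limit $\delta\le0$. Now Proposition~\ref{prop:slice} applies.
\end{proof}

\section{Hilbert spaces and deficiency spaces}

Let $X=X^*=H$ be a Hilbert space and $(S,L)$ admissible. We use two classical
theorems. By Minty's theorem \cite{Mi}, $(1+A)^{-1}$ is a mapping defined on all
of $H$ whenever $A$ is maximal monotone. By the Kirszbraun--Valentine theorem
\cite{Va}, a nonexpansive map from a subset of a Hilbert space into a Hilbert
space has a nonexpansive extension to the whole space. Put
\begin{align*}
|x|_+^2&\coloneqq\sup_{(u,v)\in L^*}\langle x+u|x-v\rangle,&
\K_+&\coloneqq\{x\in\ker(1+S^*)\mid|x|_+<\infty\},\\
|x|_-^2&\coloneqq\sup_{(u,v)\in S}\langle x+u|x-v\rangle,&
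\K_-&\coloneqq\{x\in\ker(1+L)\mid|x|_-<\infty\},
\end{align*}
and let $\iota\colon\K_+\to H$ be the inclusion. Note that $|x|\le|x|_\pm$.

\begin{thm}\label{thm:hilbert}
The spaces $(\K_\pm,|\cdot|_\pm)$ are Hilbert spaces, and $\BD$ is isomorphic to
$\K_+\times\K_-$ with the form $2|x_+|_+^2-2|x_-|_-^2$. There is a linear
maximal monotone realization $A_0$ such that
\begin{equation}\label{eq:resolvent}
(1+A)^{-1}f=(1+A_0)^{-1}f+x_0+\Theta\bigl(\tfrac12\iota^*f\bigr)\qquad(f\in H)
\end{equation}
defines a bijection between the maximal monotone realizations $A$ and the pairs
$(x_0,\Theta)$, where $x_0\in\ker(1+L)$ and $\Theta\colon\K_+\to\K_-$ is
nonexpansive with $\Theta(0)=0$.
\end{thm}

\begin{proof}
The Hilbert space $F$ is the orthogonal sum of
$F_+\coloneqq\{((x,x),0,\eta)\}$ and $F_-\coloneqq\{((x,-x),\xi,0)\}$, and
$[c,c']=\langle Jc|c'\rangle$, where $J=\pm1$ on $F_\pm$. Since $M=R^\perp$, the
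Hilbert space complement of $R$ in $M$ is the Hilbert space complement of $R+JR$
in $F$. It is $J$-invariant and contains $M\cap F_\pm$. Hence it equals
$(M\cap F_+)\oplus(M\cap F_-)$. By Lemma~\ref{lem:lift} and \eqref{eq:b}, the
closed subspace $M\cap F_\pm$ consists of the vectors $\hat z$ with
$z=(x,\pm x)$ and $x\in\K_\pm$, and $\|\hat z\|^2=\pm b(z)=2|x|_\pm^2$. This
proves the first assertion.

By the Kirszbraun--Valentine theorem, the maximal monotone subsets of $\BD$ are
now the graphs of the nonexpansive maps $\Theta\colon\K_+\to\K_-$. Let $A_0$ be
the realization belonging to $\Theta=0$. If $z=(u,v)\in L\cap\E$ and
$\pi z=(z_+,z_-)$, then
\[
2\langle z_+|x\rangle_+=\bigl[\hat z,\widehat{(x,x)}\bigr]=\langle u+v|x\rangle
\qquad(x\in\K_+),
\]
so $z_+=\frac12\iota^*(u+v)$. Given $f\in H$, put $u_0\coloneqq(1+A_0)^{-1}f$
and $x\coloneqq\Theta(\frac12\iota^*f)$. The pair $(u_0,f-u_0)+(x,-x)$ lies in
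$L\cap\E$ and has the boundary data $(\frac12\iota^*f,x)$. So it lies in
$A_\Theta$, which means that $(1+A_\Theta)^{-1}f=u_0+x$.

Finally, every maximal monotone realization $A$ contains exactly one pair of the
form $(x_0,-x_0)$. By Theorem~\ref{thm:main}, $A=(x_0,-x_0)+A_\Theta$ for
exactly one $\Theta$, and $0\in A_\Theta$ means $\Theta(0)=0$. Conversely, each
pair $(x_0,\Theta)$ arises in this way, and the translation adds $x_0$ to the
resolvent.
\end{proof}

\begin{rem}
If $S$ is a closed skew-symmetric operator and $L=-S^*$, then
$\K_\pm=\ker(1\mp L)$ with the norm of $H$, and we recover the main theorem of
\cite{PT}. For $x_0=0$ and linear $\Theta$, formula \eqref{eq:resolvent} is the
operator ball of \cite{AG,DKW}.
\end{rem}

\section{Examples}

\subsection{Block operator matrices}

Let $X_0,X_1$ be reflexive and $X=X_0\times X_1$. Let
$G\colon\D(G)\subseteq X_0\to X_1^*$ and $D\colon\D(D)\subseteq X_1\to X_0^*$ be
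closed and densely defined, with no relation between them assumed. Put
$G_c\coloneqq-D^*$, $D_c\coloneqq-G^*$, $L(u,v)\coloneqq(Dv,Gu)$ and
$S\coloneqq\{0\}$.

Then $N$ is the operator $(u,v)\mapsto(D_cv,G_cu)$. On $N$, the substitution
$v\mapsto-v$ changes the sign of $q$. So the pair is admissible if and only if
$N$ is neutral, which means $D_c\subseteq D$, or equivalently $G_c\subseteq G$.
In that case let $\mathcal T\coloneqq\D(G)/\D(G_c)$, where $\D(G)$ carries the
graph norm, and let $\gamma_0$ be the quotient map. Define
$\gamma_1\colon\D(D)\to\mathcal T^*$ by
\[
\langle\gamma_0u,\gamma_1v\rangle\coloneqq\langle v,Gu\rangle+\langle u,Dv\rangle .
\]
This map vanishes on $\D(D_c)$, and it is onto. Indeed, by the Hahn--Banach
theorem every continuous functional on $\D(G)$ has the form
$u\mapsto\langle v,Gu\rangle+\langle u,f\rangle$, and it vanishes on $\D(G_c)$
if and only if $v\in\D(D)$ and $f=Dv$. Theorem~\ref{thm:main} and
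Corollary~\ref{cor:trace}(b) give the following.

\begin{cor}
The block operator matrix $L$ has a maximal monotone restriction if and only if
$-G^*\subseteq D$. Its maximal monotone restrictions are then exactly those
defined by a condition $(\gamma_0u,\gamma_1v)\in\beta$ with a maximal monotone
$\beta\subseteq\mathcal T\times\mathcal T^*$.
\end{cor}

For Hilbert spaces the second assertion is \cite[Theorem 3.1]{T14}. The first
shows that the hypothesis in \eqref{eq:block} is necessary.

\subsection{Non-monotone friction in visco-elasticity}

Now let $X_0,X_1$ be Hilbert spaces, let $-G^*\subseteq D$, and let $C$ be a
bounded, selfadjoint, non-negative operator on $X_1$. We consider the closed
operator
\[
L(u,v)\coloneqq(Dw,Gu),\qquad u\in\D(G),\quad w\coloneqq v-CGu\in\D(D).
\]
If $G$ is the symmetrized gradient and $D$ the divergence, this is the
Kelvin--Voigt model with velocity $u$, total stress $-w$ and viscosity $C$. Let
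$S$ be the restriction of $L$ given by $u\in\D(G_c)$ and $w\in\D(D_c)$. In
general $S$ is not a bounded perturbation of a skew-symmetric operator. We
define the viscous Dirichlet-to-Neumann operator
$\Lambda\colon\mathcal T\to\mathcal T^*$ as the symmetric operator with
\[
\langle y,\Lambda y\rangle=\inf\{\langle CGu|Gu\rangle\mid\gamma_0u=y\}.
\]
The right-hand side is a bounded quadratic form in $y$, being the squared
distance of $\sqrt C\,Gu$ from the range of $\sqrt C\,G_c$.

\begin{thm}
Let $\beta\subseteq\mathcal T\times\mathcal T^*$ be any relation. The
restriction of $L$ defined by $(\gamma_0u,\gamma_1w)\in\beta$ is maximal
monotone if and only if
$\beta+\Lambda\coloneqq\{(y,y^*+\Lambda y)\mid(y,y^*)\in\beta\}$ is maximal
monotone.
\end{thm}

\begin{proof}
The elements $z$ of $L$ are parametrized by $(u,w)\in\D(G)\times\D(D)$, and
\[
\tfrac12q(z)=\langle\gamma_0u,\gamma_1w\rangle+\langle CGu|Gu\rangle .
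\]
Hence $S$ is monotone, and
$\inf_{s\in S}q(z+s)=2\langle\gamma_0u,\gamma_1w+\Lambda\gamma_0u\rangle$. Let
$n=((u',v'),(f,g))\in N$. Then, for all $u\in\D(G)$ and $w\in\D(D)$,
\[
\langle u'|Dw\rangle+\langle v'|Gu\rangle+\langle u|f\rangle
+\langle w+CGu|g\rangle=0 .
\]
Taking $u=0$ shows that $u'\in\D(G_c)$ and $g=G_cu'$. Taking $u=u'$ and $w=0$
then gives $\frac12q(n)=-\langle Cg|g\rangle\le0$. So $(S,L)$ is admissible. The
map $\gamma z\coloneqq(\gamma_0u,\gamma_1w+\Lambda\gamma_0u)$ is onto
$\mathcal T\times\mathcal T^*$ and vanishes on $S$, and the restriction in
question is $\gamma^{-1}[\beta+\Lambda]$. Corollary~\ref{cor:trace}(b) completes
the proof.
\end{proof}

For instance, consider a rod $[0,1]$ with constant viscosity $C>0$, the
condition $u(0)=0$ and a friction law $(u(1),w(1))\in\mu\subseteq\R^2$. Here
$\langle\gamma_0u,\Lambda\gamma_0u\rangle=C(u(1)-u(0))^2$. The operator is
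therefore maximal monotone exactly when $\{(t,\tau+Ct)\mid(t,\tau)\in\mu\}$ is.
So the friction may decrease with the velocity at slope $-C$, and at no steeper
slope.

\end{document}
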